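\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\va}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}
\title{\bf On chaining along segments and processes with Orlicz increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a ball of a norm $\|\cdot\|$ on $\R^n$, let $\varphi$ be an Orlicz
function and let $\eta$ be a concave modulus of continuity. W.~Bednorz computed, up to a
factor depending on $n$, the largest expected oscillation of a process on $T$ with
$$
\|X(s)-X(t)\|_{\varphi}\ls \eta(\|s-t\|),\qquad s,t\in T.
$$
We give a short elementary proof of his theorem. The upper bound is obtained by
chaining with finite nets, each link being estimated along a random segment.
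The proof also shows that the factor can be taken independent of $n$.
\end{abstract}

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^n$, with dual norm $\|\cdot\|_{\ast}$, and write
$$
B(x,a):=\{y\in\R^n:\ \|x-y\|\ls a\}.
$$
Our index set is $T:=B(0,r)$, where $r>0$. Lebesgue measure is denoted by $|\cdot|$,
and $\lambda:=|\cdot|/|T|$ is the uniform probability measure on $T$.
\smallskip

\noindent
Throughout, $\varphi:\R_+\to\R_+$ is an Orlicz function: it is convex and strictly
increasing, $\varphi(0)=0$, and $\varphi(x)/x$ tends to $0$ at zero and to $\infty$ at
infinity. Its conjugate $\psi(x):=\sup_{y\gs0}(xy-\varphi(y))$ is an Orlicz function
whose conjugate is $\varphi$, and the pair satisfies Young's inequality
\begin{equation}\label{young}
xy\ls\varphi(x)+\psi(y),\qquad x,y\gs0.
\end{equation}
We reprove the two theorems of W.~Bednorz \cite{Bed1}. The first is an auxiliary
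Sobolev type inequality, given there with $6$ in place of $4$.

\begin{theorem}\label{sob}
If $f$ is a Lipschitz function on $T$ and $\alpha,\beta>0$, then
\begin{multline*}
\sup_{s,t\in T}|f(s)-f(t)|\ls 4\alpha\beta\Big(
\int_0^r\psi\Big(\frac{1}{\alpha\va^{n-1}}\Big)\va^{n-1}d\va\\
+\frac{1}{n|B(0,1)|}\int_T\varphi\Big(\frac{\|\nabla f(x)\|_{\ast}}{\beta}\Big)dx\Big).
\end{multline*}
\end{theorem}

\noindent
The second, which is the main one, concerns stochastic processes. Let
$\eta:\R_+\to\R_+$ be continuous, concave and strictly increasing, with $\eta(0)=0$,
and give $T$ the metric $d(s,t):=\eta(\|s-t\|)$. We study separable processes $X(t)$,
$t\in T$, such that
\begin{equation}\label{incr}
\E\,\varphi\Big(\frac{|X(s)-X(t)|}{d(s,t)}\Big)\ls1,\qquad s,t\in T,\ s\neq t.
\end{equation}
Separability is used only through the identity
\begin{equation}\label{sep}
\E\sup_{s,t\in T}|X(s)-X(t)|=\sup_{F\subset T\text{ finite}}\E\max_{s,t\in F}|X(s)-X(t)|.
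\end{equation}
Let $S(T,d,\varphi)$ be the supremum of (\ref{sep}) over all these processes.
\smallskip

\noindent
M.~Talagrand showed that $S(T,d,\varphi)$ is finite exactly when all these processes
are a.s.\ bounded (\cite{Tal}, Theorem 2.3). A majorizing measure is always
enough for this \cite{Bed2}, but it need not exist, so an exact criterion must take
another form. Talagrand found one for Euclidean balls with $\eta(x)=x$, and one for an
interval with general $\eta$ (\cite{Tal}, Theorems 5.1 and 5.2). The theorem of
\cite{Bed1} contains both. To state it, put
$$
q(\va):=\frac{\va}{\eta^{-1}(\va)},\qquad w(\va):=\frac{\eta^{-1}(\va)^n}{r^n\va}
$$
for $\va>0$ in the range of $\eta$. The function $q$ is continuous and nonincreasing.
Let $r_0:=\eta(r)$ and, as long as $r_k>0$, let
$$
r_{k+1}:=\inf\{\va\in(0,r_k]:\ r_k\ls2\va\ \text{ or }\ q(\va)\ls2q(r_k)\}.
$$
If $\eta'(0)<\infty$, the construction stops with $r_m>r_{m+1}=0$ for some $m$.
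For each $k$ with $r_k>0$ put $I_k:=(r_{k+1},r_k]$, $q_k:=q(r_k)$ and
\begin{equation}\label{Sk}
\cS_k:=\inf\Big\{c>0:\ \int_{I_k}w(\va)\,\psi\Big(\frac{1}{c\,w(\va)}\Big)d\va\ls1\Big\}
\in(0,\infty].
\end{equation}
When $r_{k+1}>0$, this is the value of $c$ for which the integral equals $1$.
All sums over $k$ are restricted to the indices with $r_k>0$.

\begin{theorem}\label{main}
For every dimension, norm, radius, $\eta$ and $\varphi$ as above,
\begin{equation}\label{two}
\frac18\sum_{k}\cS_k\ls S(T,d,\varphi)\ls 2\cdot10^4\sum_{k}\cS_k.
\end{equation}
\end{theorem}

\noindent
In \cite{Bed1} the constants $8$ and $2\cdot10^4$ are replaced by $3(n+2)$ and
$a+bn^2$, with $a,b$ universal. We know of no other proof in this generality.
Most of the work there is in the upper bound. The process is approximated by
processes with Lipschitz paths and is then smoothed by products of averaging operators.
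The order of the factors, and the method of estimation, depend on which of the two
conditions determines $r_{k+1}$. One of the two cases requires Theorem \ref{sob}
(proved by the Green--Gauss theorem), a surface integral formula for derivatives of
averages over balls, and an Auerbach basis.
\smallskip

\noindent
The proof below uses none of these, not even Theorem \ref{sob}. We chain along
$2r_k$-nets of $(T,d)$. To estimate a link we walk through the finer net along a random
segment and jump to the coarser net at a random moment. This one estimate covers all
$k$, and both finite and infinite $\eta'(0)$. Counting net points costs a factor
exponential in $n$, but such a factor is cancelled by a fixed dilation of the radial
variable. For this reason the constants do not depend on $n$.
\smallskip

\noindent
Several ingredients are borrowed. The sequence $(r_k)$ is taken from \cite{Tal};
sequences of this kind are also known in approximation theory from the work of
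K.~I.~Oskolkov. Averaging over segments is the classical proof of the potential estimate
(\cite{GT}, Lemma 7.16), and Section 3 is that proof written for an arbitrary norm.
Its discrete counterpart is familiar as the method of random paths \cite{LP}.
The lower bound in Section 4 follows the construction and the computation of
\cite{Bed1}; we add only a truncation and a dilation by $2$.

\section{Preliminary results}

The first lemma is standard.

\begin{lemma}\label{conj}
For $x>0$ we have $\varphi(\psi(x)/x)\ls\psi(x)$.
\end{lemma}
\begin{proof}
The left-hand side is the supremum of $y\psi(x)/x-\psi(y)$ over $y\gs0$. This
expression is at most $\psi(x)$ when $y\ls x$, and by convexity it is at most $0$ when
$y\gs x$.
\end{proof}

\begin{lemma}\label{seq}
Let $r_k>0$. Then
\begin{enumerate}
\item[(a)] $2r_{k+1}\ls r_k$, so the intervals $I_k$ partition $(0,r_0]$;
\item[(b)] $q_{k+1}\gs2q_k$ if $r_{k+1}>0$;
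\item[(c)] $q(\va)\ls2q_k$ for every positive $\va\in[2r_{k+1},r_k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. Part (b) follows by continuity, because $q>2q_k$ on
$(0,r_{k+1})$. Part (c) is trivial if $2r_{k+1}=r_k$. Otherwise $r_{k+1}$ is the
infimum of the set $\{q\ls2q_k\}$, and (c) holds since $q$ is nonincreasing.
\end{proof}

\noindent
We also need polar coordinates centred at an arbitrary point of $T$.

\begin{lemma}\label{polar}
For every $t\in T$ there is a probability measure $\mu_t$ on $\partial T$ such that,
for all Borel functions $G\gs0$ on $T$,
$$
\int_TG\,d\lambda=\int_{\partial T}\int_0^1G(t+u(z-t))\,nu^{n-1}du\,\mu_t(dz).
$$
\end{lemma}
\begin{proof}
Write $x\in T\setminus\{t\}$ as $t+u(x)(z(x)-t)$, where $z(x)$ is the last point of $T$
on the ray from $t$ through $x$ and $0<u(x)\ls1$. The function $u$ is lower
semicontinuous, so $u$ and $z$ are Borel. Let $\mu_t$ be the law of $z$ under $\lambda$.
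For a Borel set $E\subset\partial T$ and $0<a\ls1$, the homothety with centre $t$ and
ratio $a$ maps $\{z\in E\}$ onto $\{z\in E,\ u\ls a\}$. The latter set therefore has
measure $a^n\mu_t(E)$. Thus $u$ is independent of $z$ and has density $nu^{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{sob}}

\begin{proof}
Fix $t\in T$, and for $z\in\partial T$ write $x_u:=t+u(z-t)$. By Rademacher's theorem
and Lemma \ref{polar}, for $\mu_t$-almost every $z$ the function $f$ is differentiable
at $x_u$ for almost every $u\in[0,1]$. For such $z$ and any $v\in[0,1]$, the bound
$\|z-t\|\ls2r$ and (\ref{young}) give
\begin{align*}
|f(x_v)-f(t)|&\ls2\int_0^r\|\nabla f(x_{\va/r})\|_{\ast}\,d\va\\
&\ls2\alpha\beta\int_0^r\Big[\psi\Big(\frac1{\alpha\va^{n-1}}\Big)
+\varphi\Big(\frac{\|\nabla f(x_{\va/r})\|_{\ast}}{\beta}\Big)\Big]\va^{n-1}d\va.
\end{align*}
Integrate with respect to $nv^{n-1}dv\,\mu_t(dz)$ and use Lemma \ref{polar} on both sides:
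$$
\Big|f(t)-\int_Tf\,d\lambda\Big|\ls2\alpha\beta\Big(
\int_0^r\psi\Big(\frac1{\alpha\va^{n-1}}\Big)\va^{n-1}d\va
+\frac{r^n}{n}\int_T\varphi\Big(\frac{\|\nabla f\|_{\ast}}{\beta}\Big)d\lambda\Big).
$$
Add the same inequality for $s$ and recall that $|T|=r^n|B(0,1)|$.
\end{proof}

\section{A process with large oscillation}

Replacing $\|\cdot\|$ by $\|\cdot\|/r$ and $\eta(x)$ by $\eta(rx)$ changes none of
$T,d,w,r_k,\cS_k$. Hence \emph{for the rest of the paper we take $r=1$}. Then
\begin{equation}\label{wq}
\eta^{-1}(\va)^n=\va\,w(\va),\qquad \eta^{-1}(\va)^{n-1}=q(\va)\,w(\va).
\end{equation}

\begin{proof}[Proof of the lower bound in (\ref{two})]
Choose finitely many indices $k$, and for each of them a number $0<c_k<\cS_k$. For
$c=c_k$ the integral in (\ref{Sk}) exceeds $1$, so it becomes exactly $1$ when $I_k$ is
replaced by a suitable compact subinterval. On this subinterval put
$g:=c_kw\,\psi(1/(c_kw))$, and outside the chosen subintervals put $g:=0$. The function
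$g$ is bounded, and by Lemma \ref{conj}
\begin{equation}\label{g}
\int_0^{r_0}g\,d\va=\sum c_k,\qquad \int_{I_k}\varphi(g)\,w\,d\va\ls1\quad\text{for all }k.
\end{equation}
On the probability space $(T,\lambda)$ consider the continuous process
$$
Y(t,\omega):=\int_0^{\eta(2\|t-\omega\|)}g(\va)\,d\va.
$$
Each path vanishes at $t=\omega$ and equals $\sum c_k$ wherever $\|t-\omega\|\gs1$.
Such points $t$ exist, as $T$ has diameter $2$. It is therefore enough to show that $Y/8$
satisfies (\ref{incr}). Indeed, then $\sum c_k\ls8S(T,d,\varphi)$, and we take the
supremum over all choices made above.

Fix $s\ne t$ and put $h:=\|s-t\|$, $\delta:=\eta(2h)$. Let $J(\omega)$ be the interval
with endpoints $\eta(2\|s-\omega\|)$ and $\eta(2\|t-\omega\|)$, closed on the left and
open on the right. Its length is at most $\delta$, since $\eta$ is subadditive. By
Jensen's inequality, $\varphi(0)=0$ and Fubini's theorem,
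\begin{equation}\label{jens}
\E\,\varphi\Big(\frac{|Y(s)-Y(t)|}{\delta}\Big)\ls\frac1\delta\,\E\int_J\varphi(g)\,d\va
=\frac1\delta\int_0^{r_0}\varphi(g(\va))\,\lambda(\va\in J)\,d\va.
\end{equation}
Let $u:=\eta^{-1}(\va)$. We have $\va\in J(\omega)$ precisely when $\omega$ lies in exactly
one of the balls $B(s,u/2)$, $B(t,u/2)$. If $u\gs h$, both of them contain
$B(\frac{s+t}2,\frac{u-h}2)$. As $n\ls2^{n-1}$, it follows that
$$
\lambda(\va\in J)\ls2^{1-n}\big(u^n-(u-h)_+^n\big)\ls\min(u^n,hu^{n-1})
=\delta\,w(\va)M(\va),
$$
where, by (\ref{wq}) and $q(\delta)=\delta/(2h)$,
$$
M(\va)=\min\Big(\frac{\va}{\delta},\frac{q(\va)}{2q(\delta)}\Big)\ls1.
$$
Let $l$ be the index with $\delta\in I_l$, or $l=-1$ if $\delta>r_0$. For $k>l$,
Lemma \ref{seq}(a) gives $M\ls r_k/\delta\ls2^{l+1-k}$ on $I_k$. For $k<l$,
Lemma \ref{seq}(b) gives $M\ls q_{k+1}/(2q_l)\ls2^{k-l}$ on $I_k$. So by (\ref{g}) the
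right-hand side of (\ref{jens}) is at most
$$
\sum_k\sup_{I_k}M\ls\sum_{k<l}2^{k-l}+1+\sum_{k>l}2^{l+1-k}\ls4.
$$
Since $\delta\ls2d(s,t)$ and $\varphi(x/4)\ls\varphi(x)/4$, the process $Y/8$ satisfies
(\ref{incr}).
\end{proof}

\section{Two tools for chaining}

For $0<\sigma\ls1$ fix a maximal subset $N_\sigma$ of $T$ which contains $0$ and whose
points are at norm distance greater than $\sigma$ from each other. The balls of radius
$\sigma/2$ around these points are disjoint. Comparing volumes, we see that $N_\sigma$
is finite and that
\begin{equation}\label{count}
\#\big(N_\sigma\cap B(x,3\sigma)\big)\ls7^n,\qquad x\in T.
\end{equation}
By maximality there is a map $\pi_\sigma:T\to N_\sigma$ with $\|\pi_\sigma x-x\|\ls\sigma$.
Note that $N_1=\{0\}$.
\smallskip

\noindent
The first tool bounds a link between two nets by the integral of a local Lipschitz
constant along a segment. The direction of the segment is arbitrary.

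\begin{lemma}\label{link}
Let $0<\sigma\ls\rho\ls\tau\ls1$ and let $f:T\to\R$ be any function. For $x\in T$ put
\begin{gather*}
V(x):=\big(N_\sigma\cap B(x,3\sigma)\big)\cup\big(N_\tau\cap B(x,3\tau)\big),\\
H(x):=\max_{a,b\in V(x)}\frac{|f(a)-f(b)|}{d(a,b)}\qquad(0/0:=0).
\end{gather*}
Then for all $t,z\in T$
$$
|f(\pi_\sigma t)-f(\pi_\tau t)|\ls
4\Big(\frac{\eta(\sigma)}{\sigma}+\frac{\eta(\tau)}{\rho}\Big)\int_0^\rho H(t+u(z-t))\,du.
$$
\end{lemma}
\begin{proof}
Write $x_u:=t+u(z-t)$, so that $\|x_u-x_v\|\ls2|u-v|$. Put $b:=\pi_\tau t$ and
$a_i:=\pi_\sigma x_{i\sigma}$ for integers $0\ls i\ls\rho/\sigma$. Thus $a_0=\pi_\sigma t$.

For $v\in[(i-1)\sigma,i\sigma]$ both $a_{i-1}$ and $a_i$ belong to $V(x_v)$, and
$\|a_{i-1}-a_i\|\ls4\sigma$. As $\eta(4\sigma)\ls4\eta(\sigma)$, we get
$|f(a_{i-1})-f(a_i)|\ls4\eta(\sigma)H(x_v)$. Averaging over $v$ and summing over $i$ gives
$$
|f(a_0)-f(a_j)|\ls\frac{4\eta(\sigma)}{\sigma}\int_0^\rho H(x_v)\,dv,
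\qquad 0\ls j\ls\rho/\sigma.
$$
Now let $u\in[0,\rho]$ and $j:=\lfloor u/\sigma\rfloor$. Both $a_j$ and $b$ belong to
$V(x_u)$, and $\|a_j-b\|\ls\sigma+2\rho+\tau\ls4\tau$. Hence
$$
|f(a_j)-f(b)|\ls4\eta(\tau)H(x_u).
$$
Add the last two inequalities and average over $u\in[0,\rho]$.
\end{proof}

\noindent
The second tool estimates such integrals in terms of the numbers $\cS_k$. Put
$$
\rho_k:=\eta^{-1}(r_k),\qquad \Lambda_k:=2\sum_{i\gs k}\frac{\cS_i}{q_i}.
$$
By Lemma \ref{seq}(b),
\begin{equation}\label{sum}
\sum_kq_k\Lambda_k=2\sum_i\cS_i\sum_{k\ls i}\frac{q_k}{q_i}\ls4\sum_i\cS_i.
\end{equation}

\begin{lemma}\label{radial}
Suppose that $\sum_i\cS_i<\infty$ and $r_k>0$. For every Borel function
$G:[0,\rho_k]\to\R_+$ and every $L\gs1$,
$$
\int_0^{\rho_k}G(u)\,du\ls
L\Lambda_k\Big(1+L^{-n}\int_0^{\rho_k}\varphi(G(u))\,u^{n-1}du\Big).
$$
\end{lemma}
\begin{proof}
It suffices to treat $L=1$, because the general case follows by applying this one to
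$u\mapsto G(Lu)$, extended by zero for $u>\rho_k/L$.

Fix $i\gs k$ with $r_i>0$. Let $\ell$ be the affine function which agrees with $\eta^{-1}$
at $r_{i+1}$ and $r_i$, and let $\gamma=(\rho_i-\rho_{i+1})/(r_i-r_{i+1})$ be its slope.
Lemma \ref{seq}(a) gives $\gamma\ls2/q_i$. The convexity of $\eta^{-1}$ gives
$\gamma\gs\rho_i/r_i=1/q_i$, and also $\eta^{-1}\ls\ell$ on $I_i$. So by (\ref{wq}) we have
$w\ls\ell^{n-1}/q_i\ls\gamma\,\ell^{n-1}$ on $I_i$. By (\ref{young}),
$$
G\circ\ell\ls\cS_i\Big(w\,\psi\Big(\frac1{\cS_iw}\Big)+\varphi(G\circ\ell)\,\gamma\,\ell^{n-1}\Big)
\quad\text{on }I_i.
$$
The first term in the bracket has integral at most $1$, by (\ref{Sk}) and monotone
convergence. Integrating and substituting $u=\ell(\va)$, we obtain
$$
\int_{\rho_{i+1}}^{\rho_i}G\,du=\gamma\int_{I_i}G\circ\ell\,d\va
\ls\frac{2\cS_i}{q_i}\Big(1+\int_0^{\rho_k}\varphi(G(u))\,u^{n-1}du\Big).
$$
Now sum over $i\gs k$.
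\end{proof}

\section{The estimate from above}

\begin{proof}[Proof of the upper bound in (\ref{two})]
Assume that $\sum_k\cS_k<\infty$ and let $X$ satisfy (\ref{incr}). Put $\sigma_0:=1$,
and $\sigma_k:=\eta^{-1}(2r_k)$ for $k\gs1$ with $r_k>0$. If the sequence stops with
$r_{m+1}=0$, let $\sigma_{m+1}$ be an arbitrary number in $(0,\rho_m]$. By
Lemma \ref{seq}(a) and (c), whenever $r_k>0$ we have
$$
0<\sigma_{k+1}\ls\rho_k\ls\sigma_k\ls1,\qquad
\frac{\eta(\sigma_{k+1})}{\sigma_{k+1}}\ls2q_k,\qquad
\frac{\eta(\sigma_k)}{\rho_k}\ls2q_k.
$$
Fix such a $k$ and consider the largest of the finitely many links at this level,
$$
\Delta_k:=\max_{t\in T}|X(\pi_{\sigma_{k+1}}t)-X(\pi_{\sigma_k}t)|.
$$
Apply Lemma \ref{link} to a path of $X$, with
$(\sigma,\rho,\tau)=(\sigma_{k+1},\rho_k,\sigma_k)$, and then Lemma \ref{radial} with
$L=49$. For all $t,z\in T$ this bounds the link at $t$ by
$$
16q_k\cdot49\Lambda_k\Big(1+49^{-n}\int_0^1\varphi\big(H(t+u(z-t))\big)u^{n-1}du\Big).
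$$
Integrate with respect to $\mu_t(dz)$. By Lemma \ref{polar} the result does not depend on
$t$, and so
$$
\Delta_k\ls784\,q_k\Lambda_k\Big(1+49^{-n}\int_T\varphi(H)\,d\lambda\Big).
$$
The function $H$ is jointly measurable in $(x,\omega)$, since $V(x)$ takes finitely many
values, each on a Borel set. By (\ref{count}) the set $V(x)$ has at most $2\cdot7^n$
points, hence at most $2\cdot49^n$ two-element subsets. Bounding a maximum by a sum and
using (\ref{incr}), we get $\E\varphi(H(x))\ls2\cdot49^n$ for every $x$. Consequently
$\E\Delta_k\ls2352\,q_k\Lambda_k$, and by (\ref{sum})
$$
\sum_k\E\Delta_k\ls10^4\sum_k\cS_k.
$$
Finally let $F\subset T$ be finite. We have $\pi_{\sigma_0}\equiv0$, and Jensen's inequality
with (\ref{incr}) gives $\E|X(t)-X(\pi_\sigma t)|\ls\varphi^{-1}(1)\eta(\sigma)$. Therefore,
for every $j$ for which $\sigma_j$ is defined,
$$
\E\max_{t\in F}|X(t)-X(0)|\ls10^4\sum_k\cS_k+\#F\cdot\varphi^{-1}(1)\,\eta(\sigma_j).
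$$
Let $j\to\infty$ or, if the sequence stops, take $j=m+1$ and let $\sigma_{m+1}\to0$.
In both cases the last term tends to zero. The triangle inequality and (\ref{sep}) now give
$S(T,d,\varphi)\ls2\cdot10^4\sum_k\cS_k$.
\end{proof}

\end{document}
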